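# Anosov geodesic flows of mechanically coupled rotators in dimensions three and four: Examples and obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider rotators subject to constraints that are linear in the cosines of their angles. We prove that regular systems of this kind with Anosov dynamics exist precisely for two, three and four degrees of freedom. In dimension three we give an example with six rotators, which is the least possible number, and realize it by a spatial linkage of six cranks, six rods and a heavy joint. In dimension four we give an example based on the regular 120-cell. In both cases all sectional curvatures are negative outside a finite set, so the motion is uniformly hyperbolic hyperchaos, with two or three positive Lyapunov exponents. In contrast, the single constraint $\sum\cos\theta_i=0$ is not hyperbolic for any number $N\ge4$ of rotators and any moments of inertia. No numerical computation is used.

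The free motion of a mechanism with holonomic constraints is the geodesic flow of the metric defined by its kinetic energy. When this flow is Anosov, the motion is ergodic, and its chaotic character survives small changes in the design [1].

The first concrete linkage of this kind is due to Hunt and MacKay [3], who studied the triple linkage of Thurston and Weeks [2]. In a suitable limit it becomes the case $N=3$ of a system of $N$ rotators with the constraint
$$\cos\theta_1+\dots+\cos\theta_N=0. \tag{1}$$
Kourganoff [4] found another Anosov linkage with two degrees of freedom by letting one mass tend to zero. Sakaguchi and Shibayama [5] recently obtained, by verified computation, a spatial linkage whose limiting configuration space is a negatively curved submanifold of the four-dimensional torus. In a flat four-dimensional torus such a submanifold can only be a surface, since three principal curvatures cannot have pairwise negative products.

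In higher dimensions, the existence of Anosov linkages follows from the theorems of Nash, Tognoli and Kapovich–Millson [4, Theorem 1]. As noted in [4], that method is impractical and would require at least several hundred joints. I know of no earlier explicit example with more than two degrees of freedom.

Kuznetsov [6] examined the natural candidates, namely (1) with $N=4$ and $5$. His computations indicate two and three positive Lyapunov exponents, but no hyperbolicity. He left open whether constrained rotators can have Anosov dynamics in dimension three or higher, in particular with other distributions of masses. This article settles the question for constraints linear in the cosines.

Let $a_1,\dots,a_n\in\mathbb R^d$ be unit normals, one for each pair of opposite facets, of the regular dodecahedron ($d=3$, $n=6$) or the regular 120-cell ($d=4$, $n=60$). We consider two systems, with kinetic energy $T$ and a parameter $0<\varepsilon<1$:
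$$\text{I}\ \ (d=3):\qquad \cos\theta_i=\langle a_i,y\rangle,\qquad T=\frac\varepsilon2\sum_{i=1}^6\dot\theta_i^2+|\dot y|^2;$$
$$\text{II}\ \ (d=3,4):\qquad \cos\theta_i=\langle a_i,y\rangle,\quad \cos\chi_i=\sqrt\varepsilon\,\langle a_i,y\rangle,\qquad T=\frac12\sum_{i=1}^n(\varepsilon^3\dot\theta_i^2+\dot\chi_i^2).$$
Eliminating $y\in\mathbb R^d$ leaves linear relations between the cosines. In system I, $y$ is the position of a massive joint. In system II only the rotators carry mass, and we take the component on which $0<\chi_i<\pi$.

**Theorem 1.** *For all sufficiently small $\varepsilon>0$, the configuration spaces of systems I and II are closed $d$-dimensional manifolds of nonpositive sectional curvature. Outside a finite set of points, every sectional curvature is negative. Their geodesic flows are Anosov.*

Call a system of constraints *regular* if their differentials are independent at every configuration.

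**Theorem 2.** *(a) For every $N\ge4$ and all positive moments of inertia, system (1) has nonhyperbolic periodic orbits at every positive energy.*

*(b) Let $N$ rotators obey $N-d$ regular constraints, linear and possibly inhomogeneous in the cosines, where $d\ge3$. If a component of the configuration space has Anosov geodesic flow for some Riemannian metric, then $d\le4$ and $N\ge d+3$.*

Thus Theorem 1 covers all possible dimensions above two, and system I has the least possible numbers of rotators and of constraints. The choice of polytopes is suggested by the classical hyperbolic manifolds glued from right-angled dodecahedra and 120-cells. The content of Theorem 1 is that the metric supplied by the mechanics also has the required sign of curvature. Theorem 2(b) adapts known arguments on reflection groups [7, 8].

Section 1 reduces the problem to a metric on a polytope, and Section 2 proves Theorem 2. Section 3 studies the curvature in the limit $\varepsilon\to0$. Section 4 derives an estimate that is uniform up to the boundary of the polytope, and Section 5 completes the proof of Theorem 1. The Appendix describes the linkage.

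## 1. Basic equations

Any $N-d$ independent linear constraints on the cosines can be written as
$$\cos\theta_i=x_i(y)=\langle a_i,y\rangle+b_i,\qquad y\in\mathbb R^d,$$
where the $a_i$ span $\mathbb R^d$. The point $y$ ranges over the polytope
$$P=\{y:\ |x_i(y)|\le1\text{ for all }i\}.$$

A dependence among the differentials of the constraints is a nonzero vector $(\lambda_i)$ with $\sum\lambda_ia_i=0$ and $\lambda_i\sin\theta_i=0$ for all $i$. Regularity therefore means that, at every $y\in P$, the vectors $a_i$ with $|x_i(y)|=1$ are independent. In that case $P$ is a simple $d$-polytope. The configuration space $M$ is a closed manifold made of $2^N$ copies of $P$, labelled by the signs of the angles $\theta_i\in[-\pi,\pi]$. Crossing a facet $x_i=\pm1$ changes the $i$-th sign.

The dodecahedron and the 120-cell are simple, so systems I and II are regular. The outer unit normals of two facets that meet have scalar product $s>0$, where $s=1/\sqrt5$ for the dodecahedron and $s=\cos36^\circ$ for the 120-cell.

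For the dodecahedron, put $\varphi=(1+\sqrt5)/2$ and $\psi=1/\varphi$. We take $a_1,\dots,a_6$ to be the normalizations of
$$(0,1,\varphi),\quad(0,-1,\varphi),\quad(\varphi,0,1),\quad(-\varphi,0,1),\quad(1,\varphi,0),\quad(-1,\varphi,0).$$
Then $\langle a_i,a_j\rangle=-s$ for the pairs $25,26,34,36,45$, and $\langle a_i,a_j\rangle=s$ for the other pairs. Moreover,
$$\begin{gathered}
a_3+a_4=\psi(a_1+a_2),\qquad a_2+a_5=\psi(a_1+a_3),\qquad a_1-a_6=\psi(a_2+a_3),\\
a_1-a_5=\psi(a_2+a_4),\qquad a_1-a_4=\psi(a_3+a_5).
\end{gathered}\tag{2}$$
The three constraints of system I are the first line of (2) with $a_i$ replaced by $\cos\theta_i$.

We identify a vector $a$ with the linear form $\langle a,\cdot\rangle$ and write $a^k$ for its $k$-th tensor power. Define the symmetric trilinear form
$$S_z(X,Y,Z)=\langle z,X\rangle\langle Y,Z\rangle+\langle z,Y\rangle\langle X,Z\rangle+\langle z,Z\rangle\langle X,Y\rangle .$$

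The symmetry groups of the regular pentagon, dodecahedron and 120-cell have basic invariants of degrees $(2,5)$, $(2,6,10)$ and $(2,12,20,30)$, respectively [12, Chapter 3]. This gives the following fact.

**(S)** *These groups have no nonzero invariant linear or cubic forms. Their invariant quadratic and quartic forms are multiples of $|X|^2$ and $|X|^4$.*

In particular, for our two polytopes,
$$\sum a_i^2=\gamma\langle\cdot,\cdot\rangle,\qquad \sum\langle a_i,y\rangle a_i^3=\kappa S_y,\qquad \gamma=n/d,\quad\kappa>0. \tag{3}$$

Put
$$w(x)=\frac1{1-x^2},\qquad f(x)=\frac12w'(x)=\frac{x}{(1-x^2)^2}.$$
Over the interior of $P$ we have $d\theta_i^2=w(x_i)\,dx_i^2$. Hence the metrics of both systems are, up to a constant factor,
$$G=\sum_{i=1}^n\Big[\frac1{1-\sigma\varepsilon x_i^2}+\varepsilon\delta\,w(x_i)\Big]a_i^2,\qquad x_i=\langle a_i,y\rangle. \tag{4}$$
Here $(\sigma,\delta)=(0,1)$ for system I and $(\sigma,\delta)=(1,\varepsilon)$ for system II.

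## 2. Obstructions to hyperbolicity

*Proof of Theorem 2(a).* With moments of inertia $m_i$, the equations of motion are $m_i\ddot\theta_i=-\Lambda\sin\theta_i$, where $\Lambda$ is a Lagrange multiplier. For $0<\alpha<\pi$, the curve
$$\theta(t)=(vt,\ vt+\pi,\ \alpha,\ \alpha+\pi,\ \pi/2,\dots,\pi/2)$$
satisfies (1) and solves these equations with $\Lambda=0$. It avoids the singular points that (1) has for even $N$, because $\sin\alpha\ne0$.

For fixed $v\neq0$ these orbits have the same period and energy. Differentiation in $\alpha$ gives a periodic solution of the variational equations that is tangent to the energy level and not tangent to the orbit. So the orbits are not hyperbolic. ∎

*Proof of Theorem 2(b).* We first show that every two-dimensional face of $P$ has at least five sides. For metrics of negative curvature, the corresponding statement is [7, Proposition 5.7]. We use two published results.

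* A closed manifold with Anosov geodesic flow has contractible universal cover, and its fundamental group contains no $\mathbb Z^2$ (Klingenberg [9]).
* Let $W$ be the right-angled Coxeter group with one generator for each facet of a simple polytope $P$, two generators commuting when their facets meet. The manifold $\mathcal U$ glued from copies of $P$ indexed by $W$ is simply connected. It is contractible exactly when $P$ is *flag*, which means that pairwise intersecting facets always have a common point (Davis [10]).

Send the generator of a facet $x_i=\pm1$ to the change of sign of $\theta_i$. The resulting homomorphism $W\to\{\pm1\}^N$ is injective on the stabilizers of points of $\mathcal U$, since facets through one point belong to different rotators. Its kernel therefore acts freely on $\mathcal U$, and each component of $M$ is homeomorphic to the quotient. The kernel has finite index. By the two results above, $P$ is flag and $W$ contains no $\mathbb Z^2$.

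Suppose that a two-dimensional face is a triangle. The $d-2$ facets containing it and the three facets cutting out its sides meet pairwise, but they have no common point. This contradicts flagness. If the face is a quadrilateral, flagness forces the facets cutting out opposite sides to be disjoint. The four corresponding generators then generate a product of two infinite dihedral groups, which contains $\mathbb Z^2$. So every two-dimensional face has at least five sides.

The bound on $d$ is the counting argument of Nikulin and Vinberg [8]. If $d\ge5$, take a five-dimensional face. By the Dehn–Sommerville relations its $h$-vector is $(1,h_1,h_2,h_2,h_1,1)$, with $h_i\ge0$. Its numbers of vertices and two-dimensional faces are
$$f_0=2+2h_1+2h_2,\qquad f_2=10+6h_1+4h_2 .$$
Each vertex lies in ten two-dimensional faces, so we would need $10f_0\ge5f_2$. This is false, and hence $d\le4$.

Finally, take a three-dimensional face. By Euler's formula it has at least twelve two-dimensional faces. On it, $d-3$ rotators are fixed at $0$ or $\pi$, and each remaining rotator accounts for at most two of those faces. Hence $2(N-d+3)\ge12$. ∎

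## 3. Curvature

The derivative of the metric (4) is $2\varepsilon C$, where
$$C=\sum_{i=1}^n\Big[\frac{\sigma x_i}{(1-\varepsilon x_i^2)^2}+\delta f(x_i)\Big]a_i^3. \tag{5}$$
The first and second derivatives of $G$ are totally symmetric tensors. So the Christoffel symbols of the first kind are the components of $\varepsilon C$, and the second derivatives cancel in the Riemann tensor. This gives the standard formula for a Hessian metric [11]. For $\omega=X\wedge Y$, the sectional curvature is
$$K(\omega)=-\varepsilon^2\frac{Q(\omega)}{|\omega|_G^2},\qquad
Q(\omega)=\langle C(X,X,\cdot),C(Y,Y,\cdot)\rangle_{G^{-1}}-|C(X,Y,\cdot)|^2_{G^{-1}}. \tag{6}$$

We write
$$X_i=\langle a_i,X\rangle,\qquad Z_i=X_iY-Y_iX,\qquad \omega_{ij}=X_iY_j-X_jY_i .$$

**Lemma 1.** *Let $V\subset\mathbb R^d$ be a subspace, let $z\in V$, and let $\bar a_i$ be the orthogonal projection of $a_i$ to $V$. Form the expression $Q$ of (6) on $V$, using the Euclidean metric and the cubic form $\lambda S_z+\sum\lambda_i\bar a_i^3$. For orthonormal $X,Y\in V$ it equals*
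$$\lambda^2\big(|z|^2+\langle z,X\rangle^2+\langle z,Y\rangle^2\big)
+\lambda\sum_i\lambda_i\langle z,\bar a_i\rangle|Z_i|^2
+\sum_{i<j}\lambda_i\lambda_j\langle\bar a_i,\bar a_j\rangle\,\omega_{ij}^2 . \tag{7}$$

*Proof.* The first term follows from $S_z(X,X,\cdot)=z+2\langle z,X\rangle X$ and $S_z(X,Y,\cdot)=\langle z,X\rangle Y+\langle z,Y\rangle X$. The coefficient of $\lambda\lambda_i$ is $S_z(\bar a_i,Z_i,Z_i)$, and $Z_i\perp\bar a_i$. The remaining part is $\sum_{i,j}\lambda_i\lambda_j\langle\bar a_i,\bar a_j\rangle(X_i^2Y_j^2-X_iY_iX_jY_j)$. ∎

The limit $\varepsilon\to0$ is singular, because $w$ and $f$ are unbounded near $\partial P$. We must therefore allow $y$ to vary with $\varepsilon$.

Consider a sequence of pairs $(\varepsilon,y)$ with $\varepsilon\to0$ and $y\in\operatorname{int}P$; the index of the sequence is suppressed. Call it *convergent* if $y\to y_*\in P$ and each number $p_i=\delta f(x_i)$ has a finite or infinite limit $p_i^*$. Every sequence with $\varepsilon\to0$ has a convergent subsequence. Replacing $a_i$ by $-a_i$ changes neither $G$ nor $C$, so we may assume that $x_i(y_*)\ne-1$ for all $i$. Define
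$$I=\{i:x_i(y_*)=1\},\qquad J=\{i:p_i^*=+\infty\}\subset I,\qquad V=\bigcap_{j\in J}a_j^\perp .$$
Let $z$ and $z_*$ be the orthogonal projections of $y$ and $y_*$ to $V$. Let $\nu_j^*$, $j\in J$, be the basis of $V^\perp$ dual to the $a_j$.

Put $q_j=\varepsilon\delta w(x_j)$ and separate the singular terms:
$$G=G'+\sum_{j\in J}q_ja_j^2,\qquad C=C'+\sum_{j\in J}p_ja_j^3 . \tag{8}$$
For $i\notin J$ the quantity $\delta w(x_i)$ is bounded. This is clear for $i\notin I$, and for $i\in I\setminus J$ it follows from $\delta w(x_i)\le p_i/x_i$. Consequently $G'\to\gamma\langle\cdot,\cdot\rangle$ and $C'\to C_*$, where
$$\text{I}:\quad J=I,\quad C_*=\sum_{i\notin I}f(x_i(y_*))\,a_i^3;\qquad\quad
\text{II}:\quad C_*=\kappa S_{y_*}+\sum_{i\in I\setminus J}p_i^*a_i^3,\quad p_i^*\ge0 .$$
Let $Q_*$ be the expression $Q$ formed on $V$ from $C_*|_V$ and the Euclidean metric.

**Lemma 2.** *For both systems and every convergent sequence:*

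*(A) $C_*(\nu_j^*,U,U)>0$ for all $j\in J$ and all nonzero $U\in V$;*

*(B) if $z_*\ne0$, then $Q_*(X\wedge Y)>0$ for all orthonormal $X,Y\in V$.*

*Proof for system II.* Put $\beta=1/(1+(|J|-1)s)>0$. The projection of $y_*$ to $V^\perp$ is $\beta\sum_{j\in J}a_j$. For $i\in I\setminus J$, the projection of $a_i$ is $s$ times this vector. Hence
$$C_*(\nu_j^*,U,U)=\kappa\beta|U|^2+s\beta\sum_{i\in I\setminus J}p_i^*\langle a_i,U\rangle^2,$$
which proves (A). For distinct $i,l\in I\setminus J$ we also get
$$\langle z_*,\bar a_i\rangle=(1-s)\beta>0,\qquad\langle\bar a_i,\bar a_l\rangle=s(1-s)\beta>0 .$$
So all terms of (7) are nonnegative, and $Q_*\ge\kappa^2|z_*|^2$. This proves (B).

*Proof for system I.* By symmetry, $y_*$ may be placed in the tetrahedron spanned by the origin, the centre of face $1$, the midpoint of the edge of faces $1,2$, and the vertex of faces $1,2,3$. At the last three points, $(x_1,\dots,x_6)$ equals
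$$(1,s,s,s,s,s),\qquad(1,1,\psi,\psi,0,0),\qquad(1,1,1,\psi^3,\psi^3,-\psi^3). \tag{9}$$
Thus at $y_*$ we have
$$x_1\ge x_2\ge x_3\ge x_4\ge x_5\ge|x_6| .$$
Write $f_i=f(x_i)$. The function $f$ is odd and increasing, and $\psi^2<2/5$. At a vertex $V=0$ and there is nothing to prove. Three cases remain.

*The interior.* Only (B) is required. Put $k_i=(1-x_i^2)^{-2}$ and $\lambda_i=(k_i-k_6)x_i$. By (3),
$$C_*=k_6\kappa S_{y_*}+\sum_{i\le5}\lambda_ia_i^3,\qquad\lambda_1\ge\dots\ge\lambda_5\ge0 .$$
The first term of (7) is positive and the second is nonnegative. In the third, only the pairs $25,34,45$ can contribute negatively. Relations (2) give
$$\begin{aligned}
\omega_{25}&=\psi(\omega_{23}-\omega_{12}),\\
\omega_{34}&=-\psi(\omega_{13}+\omega_{23})=\psi(\omega_{14}+\omega_{24}),\\
\omega_{45}&=\psi\omega_{24}-\omega_{14}=\omega_{15}-\psi\omega_{35}.
\end{aligned}$$
Apply the Cauchy–Schwarz inequality to each expression. Average the two bounds for $\omega_{34}^2$ with weights $\frac14,\frac34$, and those for $\omega_{45}^2$ with weights $\frac27,\frac57$. We obtain
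$$\begin{aligned}
\omega_{25}^2&\le\tfrac45(\omega_{12}^2+\omega_{23}^2),\\
\omega_{34}^2&\le\tfrac15(\omega_{13}^2+\omega_{23}^2)+\tfrac35(\omega_{14}^2+\omega_{24}^2),\\
\omega_{45}^2&\le\tfrac25(\omega_{14}^2+\omega_{24}^2)+\omega_{15}^2+\omega_{35}^2 .
\end{aligned}$$
In each line, the product $\lambda_i\lambda_j$ for the pair on the left is at most the product for every pair on the right. Each pair on the right has $\langle a_i,a_j\rangle=s$, and its coefficients in the three lines add up to at most $1$. The third term of (7) is therefore nonnegative, and (B) follows.

*A pentagonal face, $I=\{1\}$.* Here $\nu_1^*=a_1$. For $U\in V$ put $u_i=\langle a_i,U\rangle$. By (2), $u_6=-\psi(u_2+u_3)$. Since $f_2\ge f_3\ge f_4\ge f_5\ge|f_6|$ and $f_3>0$,
$$C_*(a_1,U,U)=s\sum_{i\ge2}f_iu_i^2\ge sf_3(1-2\psi^2)(u_2^2+u_3^2)>0$$
for $U\neq0$. This is (A).

The vectors $\bar a_2,\bar a_3,\bar a_5,\bar a_6,\bar a_4$ are consecutive vertices of a regular pentagon, and
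$$\cos72^\circ\sin^272^\circ=-\cos144^\circ\sin^2144^\circ .$$
By (7) with $\lambda=0$, the value $Q_*$ is thus a positive multiple of
$$f_2f_3+f_3f_5+f_5f_6+f_6f_4+f_4f_2-f_2f_5-f_2f_6-f_3f_4-f_3f_6-f_4f_5 .$$
This expression does not change when a constant is subtracted from all the $f_i$. With $g_i=f_i-f_6\ge0$, it equals
$$(g_2-g_3)(g_3+g_4-g_5)+g_3^2-g_4g_5\ \ge\ g_3(g_3-g_5).$$
By (9), $x_3>x_5$ unless $y_*$ is the centre of the face. This proves (B).

*An edge, $I=\{1,2\}$.* Now $V$ is the first coordinate axis, and only (A) is required. The vectors $a_5,a_6$ differ only in the sign of the first coordinate, and $x_6=-x_5$ by (9). Their contributions to $C_*(\nu_j^*,U,U)$ therefore cancel. The vectors $a_3,a_4$ differ in the same way, so (2) gives $\langle a_3,\nu_j^*\rangle=\langle a_4,\nu_j^*\rangle=\psi/2$. Their contributions are positive, because $x_3,x_4>0$. ∎

## 4. Uniform estimate of the curvature

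The limiting form $Q_*$ vanishes at the centres of faces, so continuity alone does not determine the sign of the curvature. Let $D(y)$ be the Euclidean distance from $y$ to the finite set of centres of the faces of $P$ of dimension at least two, including $P$ itself.

**Proposition.** *There are $c>0$ and $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, $y\in\operatorname{int}P$ and all $\omega=X\wedge Y$,*
$$Q(\omega)\ge c\,D(y)^2\,|\omega|_G^2 . \tag{10}$$

*Proof.* It suffices to prove (10) for all late terms of every convergent sequence, with a constant that may depend on the sequence. Indeed, if the proposition were false, there would be a sequence with $\varepsilon\to0$ whose $m$-th term violates (10) with $c=1/m$, and we could pass to a convergent subsequence.

Fix a convergent sequence. Below, $c$ and $L$ denote positive constants that may change from line to line but do not depend on $\omega$ or on the term of the sequence. All inequalities concern sufficiently late terms.

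**Step 1: the inverse metric.** For $j\in J$, let $\nu_j$ be the vector that is $G'$-orthogonal to $V$ and satisfies $\langle a_i,\nu_j\rangle=\delta_{ij}$ for $i\in J$. Then $\nu_j\to\nu_j^*$. Choose a $G'$-orthonormal basis $e_\alpha$ of $V$. In the basis $(e_\alpha,\nu_j)$, the metric $G$ has two diagonal blocks: the identity and $\Gamma+\operatorname{diag}(q_j)$, where $\Gamma_{ij}=G'(\nu_i,\nu_j)$.

The matrix $\Gamma$ tends to $\gamma$ times the inverse of the Gram matrix of the $a_j$, $j\in J$. That Gram matrix has diagonal entries $1$ and all other entries $s\in(0,1)$. Its inverse has strictly negative off-diagonal entries.

Write $\Gamma+\operatorname{diag}(q_j)=\Delta-E$, where $\Delta$ is the diagonal part, and let $h$ be the inverse of this matrix. The entries of $h$ are bounded. They are also nonnegative, as for the inverse of any positive definite matrix with nonpositive off-diagonal entries. Put $\eta_j=1/(1+q_j)$. The identity
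$$h=\Delta^{-1}+\Delta^{-1}(E+EhE)\Delta^{-1}$$
now gives
$$c\eta_j\le h_{jj}\le L\eta_j,\qquad c\eta_i\eta_j\le h_{ij}\le L\eta_i\eta_j\quad(i\ne j). \tag{11}$$

Set $\tau_j=p_j\eta_j$. We have $p_j\to\infty$ and $q_j^2/p_j=\varepsilon^2\delta/x_j\to0$. Hence
$$\frac{\tau_j}{1+q_j}=\frac{p_j}{(1+q_j)^2}\to\infty . \tag{12}$$

**Step 2: splitting the curvature.** For symmetric bilinear forms $A,B$, put
$$[A,B](X\wedge Y)=\tfrac12\big(A(X,X)B(Y,Y)+A(Y,Y)B(X,X)\big)-A(X,Y)B(X,Y).$$
This extends to a quadratic form on bivectors, bilinear in $A$ and $B$. The polar form of $[A,A]$ is
$$(X\wedge Y,\ X'\wedge Y')\mapsto A(X,X')A(Y,Y')-A(X,Y')A(Y,X'). \tag{13}$$

Let $B_\alpha=C'(e_\alpha,\cdot,\cdot)$ and $A_j=C'(\nu_j,\cdot,\cdot)$. These forms are bounded. By (8), $C(e_\alpha,\cdot,\cdot)=B_\alpha$ and $C(\nu_j,\cdot,\cdot)=A_j+p_ja_j^2$. Substituting in (6), we get $Q=Q_1+Q_2+Q_3+Q_4$ with
$$\begin{aligned}
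Q_1&=\sum_\alpha[B_\alpha,B_\alpha](\omega),&\qquad Q_2&=\sum_{i,j}h_{ij}[A_i,A_j](\omega),\\
Q_3&=\sum_{i,j}p_ih_{ij}A_j(Z_i,Z_i),&\qquad Q_4&=\sum_{i<j}p_ip_jh_{ij}\,\omega_{ij}^2 .
\end{aligned}$$
Here and in the sums below, $i$ and $j$ run over $J$.

Decompose $X=X^0+\sum X_j\nu_j$ and $Y=Y^0+\sum Y_j\nu_j$, with $X^0,Y^0\in V$. Then $\omega=\omega_0+\omega'$, where
$$\omega_0=X^0\wedge Y^0,\qquad
\omega'=\sum_i\nu_i\wedge U_i+\sum_{i<j}\omega_{ij}\,\nu_i\wedge\nu_j,\qquad U_i=X_iY^0-Y_iX^0\in V .$$
Also $Z_i=U_i+\sum_j\omega_{ij}\nu_j$. Put $\|\omega'\|^2=\sum|U_i|^2+\sum_{i<j}\omega_{ij}^2$.

**Step 3: the last three terms.** By Lemma 2(A), the forms $A_j$ are uniformly positive definite on $V$. Diagonalizing $A_i$ on the plane of $\omega_0$ shows that $[A_i,A_j](\omega_0)\ge c|\omega_0|^2$. Absorbing the bounded cross terms by Young's inequality, we obtain
$$[A_i,A_j](\omega)\ge c|\omega_0|^2-L\|\omega'\|^2,\qquad A_j(Z_i,Z_i)\ge c|U_i|^2-L\sum_{l\in J}\omega_{il}^2 .$$
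Together with (11), this yields
$$\begin{aligned}
Q_2&\ge c\sum_j\eta_j\,|\omega_0|^2-L\|\omega'\|^2,\\
Q_3+Q_4&\ge c\sum_i\tau_i|U_i|^2+\sum_{i<j}\big(c\tau_i\tau_j-L(\tau_i+\tau_j)\big)\omega_{ij}^2 .
\end{aligned}\tag{14}$$

**Step 4: the first term.** We claim that
$$Q_1+Q_2\ge cD(y)^2|\omega_0|^2-L\|\omega'\|^2 . \tag{15}$$
If $\dim V\le1$, then $\omega_0=0$ and the claim is immediate. If $\dim V\ge2$ and $z_*\ne0$, Lemma 2(B) and compactness of the set of planes in $V$ give $Q_1(\omega_0)\ge c|\omega_0|^2$. The claim then follows from Young's inequality and (14), since $D$ is bounded.

Suppose now that $\dim V\ge2$ and $z_*=0$. Then $y_*$ is the centre of the face $F=\{y\in P:x_j=1,\ j\in J\}$, where $F=P$ if $J$ is empty. In particular $I=J$. So $G'$ and $C'$ are smooth functions of $(y,\varepsilon)$ in a full neighbourhood of $(y_*,0)$.

They are invariant under the symmetries of $P$ that fix $V^\perp$ pointwise. These symmetries act on $V$ as the full symmetry group of $F$, which is a regular pentagon, dodecahedron or 120-cell. By (S), at all points of the neighbourhood with $z=0$,
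$$G'(V,V^\perp)=0,\qquad C'|_V=0,\qquad A_j|_V=\mu_j\langle\cdot,\cdot\rangle \tag{16}$$
for some numbers $\mu_j$.

At these points the derivative of $C'|_V$ along $V$ is an invariant symmetric quartic tensor. By (5) it is a combination of the $\bar a_l^4$, $l\notin J$, with coefficients at least $1$. By (S) and Taylor's formula,
$$C'|_V=\kappa'S_z+O(|z|^2),\qquad c\le\kappa'\le L .$$
Since $G'\to\gamma\langle\cdot,\cdot\rangle$, Lemma 1 gives $Q_1(\omega_0)\ge c|z|^2|\omega_0|^2$.

Next we show that the cross term of $Q_1$ between $\omega_0$ and $\omega'$ vanishes when $z=0$. Apply (13) with $A=B_\alpha$. For the pair $X^0\wedge Y^0$, $\nu_i\wedge U_i$, each product contains a value of $C'|_V$, which is zero. For the pair $X^0\wedge Y^0$, $\nu_i\wedge\nu_j$, both products equal $\mu_i\mu_j\langle e_\alpha,X^0\rangle\langle e_\alpha,Y^0\rangle$ by (16), so they cancel.

By smoothness, the cross term is at most $L|z|\,|\omega_0|\,\|\omega'\|$ in absolute value. Therefore
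$$Q_1\ge c|z|^2|\omega_0|^2-L\|\omega'\|^2 .$$
Finally, $\eta_j\ge1/(2w(x_j))\ge(1-x_j)/2$, and so
$$D(y)^2\le|y-y_*|^2\le|z|^2+L\sum_j(1-x_j)^2\le|z|^2+L\sum_j\eta_j .$$
Adding the bound (14) for $Q_2$ proves (15).

**Step 5: conclusion.** By (12), every $\tau_j$ tends to infinity. The negative terms in (14) and (15) are thus absorbed, and
$$Q\ge c\Big(D(y)^2|\omega_0|^2+\sum_i\tau_i|U_i|^2+\sum_{i<j}\tau_i\tau_j\,\omega_{ij}^2\Big).$$
The block form of $G$ in Step 1 gives
$$|\omega|_G^2\le L\Big(|\omega_0|^2+\sum_i(1+q_i)|U_i|^2+\sum_{i<j}(1+q_i)(1+q_j)\,\omega_{ij}^2\Big).$$
By (12), eventually $\tau_i\ge1+q_i$. Since $D$ is bounded, (10) follows. ∎

## 5. Hyperbolicity and Lyapunov exponents

*Proof of Theorem 1.* Fix $0<\varepsilon<\varepsilon_0$. By (6) and (10),
$$K\le-c\,\varepsilon^2D(y)^2$$
for every tangent plane over $\operatorname{int}P$. The metric is smooth on $M$, and the points over $\operatorname{int}P$ are dense. So the inequality holds on all of $M$. Only finitely many points of $M$ have $D(y)=0$, which proves the assertions on curvature.

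By Eberlein's criterion [13], the geodesic flow of a closed manifold of nonpositive curvature is Anosov if no geodesic carries a nonzero parallel Jacobi field perpendicular to it. Such a field would span, with the velocity, a plane of zero curvature at every point of the geodesic. This is impossible, because a geodesic cannot stay in a finite set. ∎

The stable and unstable subspaces have dimension $d-1$, and the angle between them is bounded away from zero. Every invariant probability measure on a positive energy level therefore has exactly two positive Lyapunov exponents for $d=3$, and three for $d=4$, counted with multiplicity. The Liouville measure is ergodic [1]. These are the numbers of positive exponents observed in [6] in the same dimensions, but here the hyperchaos is uniformly hyperbolic and structurally stable.

**Corollary.** *Let $d\ge2$. There is a system of identical rotators, with regular constraints linear in the cosines and no other masses, whose motion on a $d$-dimensional component is Anosov, if and only if $d\in\{2,3,4\}$.*

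*Proof.* Necessity is Theorem 2(b). For $d=2$, take (1) with $N=3$ [3]. For $d=3,4$, take system II with $\varepsilon^{-3}$ a large integer. Replace each rotator $\chi_i$ by $\varepsilon^{-3}$ rotators with moment of inertia $\varepsilon^3$, all obeying the equation of $\chi_i$. The constraints remain regular, since these angles never reach $0$ or $\pi$. On the component where they all lie in $(0,\pi)$, the metric is unchanged. ∎

## 6. Conclusion

The failure of hyperbolicity found numerically in [6] holds for every $N\ge4$, and no choice of moments of inertia removes it. More generally, one or two regular constraints linear in the cosines never give Anosov dynamics above dimension two. Three constraints on six rotators do, when the central joint is heavy enough. Dimension four can also be reached, and it is the largest possible in this class.

The proof gives no numerical value of $\varepsilon_0$. It does not decide whether the six-rotator system remains Anosov with a massless joint, and the number of rotators used in dimension four is not claimed to be minimal.

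## Appendix

We realize system I by a linkage in space, using the limit of long rods as in [3]. Choose unit vectors $n_i\perp a_i$, $i=1,\dots,6$. The $i$-th crank has unit length and moment of inertia $\varepsilon$. It turns about a fixed axle through the point $-Ra_i$, and its tip is at
$$-Ra_i+a_i\cos\theta_i+n_i\sin\theta_i .$$
Six massless rods of length $R$ connect the tips, through ball joints, to a point $y\in\mathbb R^3$ of mass $2$. The kinetic energy is exactly that of system I. The conditions on the lengths of the rods are
$$\langle a_i,y\rangle-\cos\theta_i+\frac1{2R}\,\big|y-a_i\cos\theta_i-n_i\sin\theta_i\big|^2=0,\qquad i=1,\dots,6 .$$

At $1/R=0$ these equations define the compact manifold $M\subset\mathbb T^6\times\mathbb R^3$, and their differentials are independent there by Section 1. By the implicit function theorem, for large $R$ the configuration space has a component diffeomorphic to $M$. Its metric converges to that of system I in the $C^\infty$ topology as $R\to\infty$.

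The Anosov property is open under $C^2$-small changes of the metric [1]. Hence, for every $0<\varepsilon<\varepsilon_0$ and all sufficiently large $R$, the free motion of the linkage on this component is Anosov, with three degrees of freedom. It remains so if the rods have small masses, or if the lengths and the positions of the axles are slightly changed.
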